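\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,url}

\newtheorem{Thmm}{Theorem}
\newtheorem{Propp}[Thmm]{Proposition}
\newtheorem{Corr}[Thmm]{Corollary}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{quest}{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Act}{\operatorname{Act}}
\newcommand{\UU}{\operatorname{U}}

\title{Isometric actions of amenable groups on Hilbert spaces:
density and mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

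\begin{document}

\baselineskip=16pt

\maketitle

\begin{abstract}
We construct a finitely generated amenable group which is dense in the whole
isometry group of the separable Hilbert space, and which has a mixing unitary
representation with nonzero reduced first cohomology. The dense action almost
has fixed points; this answers a question of Cornulier, Tessera and Valette.
We also show that the unitary group has dense locally finite subgroups, and
that some simple torsion groups of intermediate growth act on Hilbert space
with dense orbits.

\medskip

\noindent {\sl Mathematics Subject Classification:} Primary 22D10;
Secondary 43A07, 43A35, 20F65. \hfill\break {\sl Key words and Phrases:}
Affine actions, amenable groups, dense subgroups, mixing representations,
reduced cohomology.
\end{abstract}

\section{Introduction}

By the Tits alternative, an amenable group of isometries of a Euclidean space
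is virtually solvable. In particular, from dimension three on, it is far from
being dense in the isometry group. This paper is concerned with the following
problem: {\it What restrictions does amenability put on isometric actions in
infinite dimension?} Amenability always refers to the discrete topology.

Two kinds of restrictions are known for special classes of amenable groups.
The first concerns orbits. Navas asked which groups act isometrically with
dense orbits on an infinite-dimensional Hilbert space. Cornulier, Tessera and
Valette \cite{CTV1} proved that finitely generated nilpotent groups do not.
They also found a finitely generated metabelian group which does, by means of
a dense subgroup of translations. That action does not almost have fixed
points, and they asked whether an action of a finitely generated group can
have dense orbits and almost have fixed points \cite[Question~1]{CTV1}.

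The second kind concerns reduced cohomology. Recall that
$\overline{H^1}(G,\pi)=0$ means that every affine isometric action with linear
part $\pi$ almost has fixed points. For nilpotent groups this holds whenever
$\pi$ has no invariant vectors \cite{Gu}. Shalom \cite{Sh} showed that it
holds for all weakly mixing representations of polycyclic groups, but not for
those of $\Z\wr\Z$. For {\it mixing} representations, whose coefficients tend
to zero at infinity, vanishing has been proved for larger and larger classes
of amenable groups: by Tessera \cite{Te}, by Thom \cite{Th} for all finitely
generated groups with a controlled F\o lner sequence in the sense of
\cite{CTV2}, and by Gournay \cite[Corollary~4.2]{Go} for transport amenable
groups. These works leave the general amenable case open.

Our main theorem, proved in \S\ref{Sec:mixing}, shows that neither kind of
restriction survives for general amenable groups. Let $\HH$ be a separable
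infinite-dimensional Hilbert space, real or complex. Write $\UU(\HH)$ for its
orthogonal or unitary group, and $\Isom(\HH)=\HH\rtimes\UU(\HH)$. Both groups
carry the topology of pointwise convergence.

\begin{Thmm}\label{main}
There exists a $2$-generator group $G$, which is (locally finite)-by-$\Z$ and
hence amenable, with the following two properties.
\begin{itemize}
\item[(1)] $G$ embeds as a dense subgroup of $\Isom(\HH)$, and the
corresponding action almost has fixed points.
\item[(2)] $G$ has a mixing orthogonal representation $\pi$ such that
$\overline{H^1}(G,\pi)\neq 0$.
\end{itemize}
\end{Thmm}

Part (1) answers the question of \cite{CTV1}, and gives much more than dense
orbits: every finite configuration can be moved arbitrarily close to any of
its images under $\Isom(\HH)$. In (2), complexification gives a unitary
example.

The density statement comes from a general criterion, Theorem~\ref{thm:dense},
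which also applies to P.~Hall's universal locally finite group. This group is
known to embed densely in the isometry group of the Urysohn space, as
conjectured by Vershik \cite{EGLM}. We know of no earlier example of a dense
amenable subgroup of $\UU(\HH)$.

\begin{Corr}\textnormal{(see Example \ref{ex:Hall} and Theorem
\ref{thm:dense})} Each of the groups $\UU(\HH)$ and $\Isom(\HH)$ has a dense
locally finite subgroup, and a dense finitely generated amenable subgroup.
\end{Corr}

If only dense orbits are required, there is a criterion which applies to
groups that have already been studied. It shows that the non-existence result
of \cite{CTV1} does not extend from polynomial to subexponential growth, even
among torsion groups.

\begin{Thmm}\textnormal{(see Theorem \ref{thm:minimal} and Corollary
\ref{cor:full})} There exists a finitely generated simple torsion group of
intermediate growth with an isometric action on $\HH$ which has dense orbits
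and almost has fixed points. The derived subgroup of the topological full
group of any infinite minimal subshift also has such an action.
\end{Thmm}

Finally, solvable groups have Property $(\mathrm{BP}_0)$: an action with
mixing linear part is either bounded or proper \cite{CTV3}. This does not
extend to amenable groups either.

\begin{Propp}\textnormal{(see Proposition \ref{prop:BP})}
There exists a countable locally finite group without Property
$(\mathrm{BP}_0)$.
\end{Propp}

The group of Theorem \ref{main} is a limit of virtually free groups, like the
amenable lacunary hyperbolic groups of Olshanskii, Osin and Sapir \cite{OOS}.
The main difficulty is to carry a cocycle from one group of the sequence to
the next, keeping a {\it uniform} bound on its coefficients and a lower bound
on its distance to the coboundaries. We first replace the cocycle by a bounded
one, for which the new relations can be imposed
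(Proposition~\ref{prop:approx}). We then restore its distance to the
coboundaries by twisting along a Bass--Serre tree
(Proposition~\ref{prop:step}).

\section{Existence results}\label{Sec:exist}

All groups denoted by $G$ are countable, and actions on Hilbert spaces are by
affine isometries. The scalar field is $\K=\R$ or $\C$. An action $\alpha$
{\it almost has fixed points} if, for every finite $F\subset G$ and $\eps>0$,
some point is moved by less than $\eps$ by each element of $F$.

The space $\Act(G)=\operatorname{Hom}(G,\Isom(\HH))$ is Polish. A basic
neighbourhood of $\alpha$ consists of the actions $\beta$ such that
$\|\beta(s)x-\alpha(s)x\|<\eps$ for all $s$ in a finite set $F\subset G$ and
all $x$ in a finite set $P\subset\HH$. We use two observations.
\begin{itemize}
\item Almost having fixed points is a $G_\delta$ condition. So it is generic
in the closure of any set of actions which have a fixed point.
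\item Let $E\subset\HH$ be finite-dimensional, and let $J$ be an affine
isometric embedding of $E$ into a separable infinite-dimensional Hilbert space
$\HH'$. Then $J$ extends to an affine isometry of $\HH$ onto $\HH'$. Hence any
action on $\HH'$ can be {\it pulled back} to $\HH$ along $J$.
\end{itemize}

\begin{Def}\label{def:HT}
A group $G$ has {\it Property (HT)} if, for every finite $B\subset G$ and
every $n$, there are a $G$-set $Z$ and points $z_1,\dots,z_n\in Z$ such that
\begin{itemize}
\item the points $bz_i$ ($b\in B$, $1\le i\le n$) are pairwise distinct;
\item for every $(\sigma_b)\in\Sym(n)^B$ there is $g\in G$ such that
$gbz_i=bz_{\sigma_b(i)}$ for all $b$ and $i$.
\end{itemize}
\end{Def}

\begin{Ex}\label{ex:Hall}
Hall's universal group $G$ \cite{HaP} is countable and locally finite, and
every embedding of a finite group into $G$ extends to every finite overgroup.
It has Property (HT). Indeed, we can suppose that $B$ is a subgroup. Then $B$
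is the top group of a copy $C\le G$ of $\Sym(n)^B\rtimes B$. Take for $Z$ the
$G$-set induced from the $C$-set $B\times\{1,\dots,n\}$.
\end{Ex}

The next lemma is a finite form of the Gaussian construction; compare
\cite[\S2]{LS}.

\begin{Lem}\label{lem:perm}
Let $E$ be a finite-dimensional Hilbert space and $\delta>0$. There is a
linear isometric embedding $\iota:E\to\K^n$, for some $n$, such that for every
$u\in\UU(E)$ some permutation matrix $\sigma$ satisfies
$\|\sigma\iota-\iota u\|\le\delta$.
\end{Lem}

\begin{proof}
Let $d=\dim E$, and let $(x_i)$ be an equidistributed sequence in the unit
sphere of $E$. Let $\nu_n$ be the empirical measure of $x_1,\dots,x_n$. Its
quadratic transportation distance $w_n$ to the uniform measure tends to zero.
Set $T_n\xi=\sqrt{d/n}\,(\langle\xi,x_i\rangle)_{i\le n}$, so that
$T_n^*T_n\to 1$.

For $u\in\UU(E)$, the distance between $\nu_n$ and $(u^{-1})_*\nu_n$ is at
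most $2w_n$. By Birkhoff's theorem on bistochastic matrices, there is a
permutation $\tau$ with
$\frac1n\sum_i\|x_{\tau(i)}-u^{-1}x_i\|^2\le 4w_n^2$. Thus some permutation
matrix satisfies $\|\sigma T_n-T_nu\|\le 2\sqrt d\,w_n$. Take
$\iota=T_n(T_n^*T_n)^{-1/2}$ with $n$ large.
\end{proof}

\begin{Thm}\label{thm:dense}
Let $G$ be an amenable group with Property (HT). Then $G$ has a faithful
action on $\HH$ which almost has fixed points and whose image is dense in
$\Isom(\HH)$. In particular, its linear part has dense image in $\UU(\HH)$.
\end{Thm}

\begin{proof}
Let $X\subset\Act(G)$ be the closure of the set of actions with a fixed point.
We show that a generic element of $X$ works. It almost has fixed points. It is
faithful, since faithfulness is a $G_\delta$ condition and every
representation $\pi$ is a limit of pull-backs of its sum with the regular
representation.

For a nonempty open set $O\subset\Isom(\HH)$, the actions whose image meets
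$O$ form an open subset of $X$. By Baire's theorem, it is enough to show that
all these subsets are dense. After a change of origin, this reduces to the
following statement.

\medskip

\noindent {\bf Claim.} Let $\pi$ be a representation on $\HH$, let
$F\subset G$ and $P\subset\HH$ be finite, $u\in\Isom(\HH)$ and $\eps>0$. There
are an action $\alpha$ with a fixed point and $g\in G$ such that
$$\|\alpha(s)x-\pi(s)x\|<\eps,\qquad\|\alpha(g)x-ux\|<\eps
\qquad(s\in F,\ x\in P).$$

Let $E$ be the linear span of $P\cup\pi(F)P\cup uP$. Without changing $u$ on
$P$, we can suppose that it preserves $E$. Write $ux=vx+c$ on $E$, with
$v\in\UU(E)$ and $c\in E$.

We first replace $u$ by a linear map. Let $\pi_1=\pi\oplus 1$ act on
$\HH\oplus\K e$, where $e$ is a unit vector. Set $E_1=E\oplus\K e$ and
$x_R=x+Re$, so that $\pi_1(s)x_R=(\pi(s)x)_R$. Let $u_R\in\UU(E_1)$ be
$v\oplus1$ followed by the rotation of angle $\|c\|/R$ which turns $e$ towards
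$c$ and fixes $\{e,c\}^\perp$. Then $u_Rx_R-(ux)_R\to0$ as $R\to\infty$, for
every $x\in E$. Fix $R$ such that
\begin{equation}\label{eq:rot}
\|u_Rx_R-(ux)_R\|<\eps/2\qquad(x\in P).
\end{equation}

Let $\delta>0$, and choose a nonempty finite $B\subset G$ such that
$|sB\triangle B|\le\delta|B|$ for $s\in F$. Let $E_2$ be the sum of the
subspaces $\pi_1(b)^{-1}E_1$, for $b\in B$. Extend the operator
$\pi_1(b)^{-1}u_R\pi_1(b)$ of $\pi_1(b)^{-1}E_1$ to $u_b\in\UU(E_2)$.
Lemma~\ref{lem:perm} gives $\iota:E_2\to\K^n$ and permutations $\sigma_b$ such
that $\|\sigma_b\iota-\iota u_b\|\le\delta$.

Take $Z$, $z_1,\dots,z_n$ and $g$ as in Definition \ref{def:HT}. Removing
orbits and adding fixed points, we can suppose that $Z$ is countably infinite.
Let $\lambda$ be the representation on $\ell^2(Z)$, and identify $\K^n$ with
$\ell^2(\{z_1,\dots,z_n\})$. Define
$$J\xi=|B|^{-1/2}\sum_{b\in B}\lambda(b)\,\iota\,\pi_1(b)^{-1}\xi
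\qquad(\xi\in E_1).$$
The summands are orthogonal, so $J$ is isometric. If $s\in F$ and both $\xi$
and $\pi_1(s)\xi$ are in $E_1$, then $\lambda(s)J\xi$ is given by the same
formula as $J\pi_1(s)\xi$, with $sB$ instead of $B$. Hence
$$\|\lambda(s)J\xi-J\pi_1(s)\xi\|\le 2\sqrt\delta\,\|\xi\|.$$
Moreover $\lambda(g)\lambda(b)=\lambda(b)\sigma_b$ on $\K^n$, so that
$$\|\lambda(g)J\xi-Ju_R\xi\|\le\delta\|\xi\|\qquad(\xi\in E_1).$$
Let $\alpha$ be the pull-back of $\lambda$ along the embedding
$x\mapsto Jx_R$ of $E$. It has a fixed point. For $\delta$ small enough, the
last two inequalities and (\ref{eq:rot}) prove the Claim.
\end{proof}

We turn to dense orbits, and take $\K=\R$ from now on. An action on an
infinite set $Z$ is {\it highly transitive} if every permutation of a finite
subset of $Z$ is induced by an element of the group.

\begin{Def}
An action of $G$ on $Z$ is {\it repetitive} if, for all finite sets
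$Y\subset Z$ and $F\subset G$, there are infinitely many injections
$j:Y\to Z$, with pairwise disjoint images, such that $j(sy)=sj(y)$ whenever
$s\in F$ and $y,sy\in Y$.
\end{Def}

We need the embezzling vectors of van Dam and Hayden \cite{DH}, with signs
added. Set $h_n=\sum_{j\le n}1/j$. Let $c_n\in\R^{2n}$ be the unit vector with
coordinates $\pm(2h_nj)^{-1/2}$, for $1\le j\le n$.

\begin{Lem}\label{lem:embezzle}
For all $x,y\in\R^k$, we have
$$\lim_{n\to\infty}\ \min_{\sigma\in\Sym(2kn)}
\|\sigma(x\otimes c_n)-y\otimes c_n\|=\big|\,\|x\|-\|y\|\,\big|.$$
\end{Lem}

\begin{proof}
By the triangle inequality and homogeneity, we can suppose that $\|x\|=1$ and
that $y$ is a basis vector. Among the numbers $|x_i|/\sqrt j$ ($i\le k$,
$j\le n$), exactly $\sum_i\min(n,\lfloor x_i^2/\tau^2\rfloor)$ are at least
$\tau$. This count is at least $\min(n,\tau^{-2}-k)$. So for $j\le n$, the
$j$-th largest of these numbers is at least $(j+k)^{-1/2}$. Therefore some
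rearrangement of $x\otimes c_n$ has scalar product at least
$h_n^{-1}\sum_{j\le n}1/(j+k)$ with $y\otimes c_n$, and this tends to~$1$.
\end{proof}

\begin{Thm}\label{thm:minimal}
Let $G$ have a highly transitive, repetitive action on an infinite set $Z$.
Suppose that the representation $\lambda$ on $\ell^2(Z)$ has almost invariant
vectors. Then $G$ has an action on $\HH$ which has dense orbits and almost has
fixed points.
\end{Thm}

\begin{proof}
Take $\HH=\ell^2(Z)$, and let $X$ be the closure in $\Act(G)$ of the set of
$\Isom(\HH)$-conjugates of $\lambda$. For $x,y\in\HH$ and $\eps>0$, consider
the open set
$$X(x,y,\eps)=\{\alpha\in X:\ d(\alpha(G)x,y)<\eps\}.$$
By Baire's theorem it is enough to prove that these sets are dense. They are
permuted by conjugation, so we only have to show that each of them has
$\lambda$ in its closure. Consider a neighbourhood of $\lambda$, given by $F$,
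$P$ and a precision $\delta$. We can suppose that $x$, $y$ and the elements of
$P$ are finitely supported.

Choose $R$ so large that $(\|x\|^2+R^2)^{1/2}$ and $(\|y\|^2+R^2)^{1/2}$
differ by less than $\eps$. Then choose a finitely supported vector $w$ of
norm $R$ such that $\|\lambda(s)w-w\|<\delta$ for $s\in F$. Let $Y$ be a
finite set which supports $x,y,w$, the elements of $P$, and their translates
by~$F$.

Taking $4n$ of the injections given by repetitivity, we identify
$(\ell^2(Y)\oplus\ell^2(Y))\otimes\R^{2n}$ with $\ell^2(Y')$, where
$Y'\subset Z$ is finite. Define an affine isometric embedding of $\ell^2(Y)$
into $\ell^2(Z)$ by $J\xi=(\xi\oplus w)\otimes c_n$. For $\xi\in P$ and
$s\in F$,
$$\|\lambda(s)J\xi-J\lambda(s)\xi\|=\|\lambda(s)w-w\|<\delta.$$
If $n$ is large, Lemma \ref{lem:embezzle} gives a permutation of $Y'$ which
brings $Jx$ at distance less than $\eps$ from $Jy$. This permutation is
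induced by an element of $G$. So the pull-back of $\lambda$ along $J$ belongs
to $X(x,y,\eps)$ and to the given neighbourhood.
\end{proof}

Let a countable group $\Lambda$ act minimally on the Cantor set. The
{\it alternating full group} of the action is generated by the following
homeomorphisms: given disjoint clopen sets $U,gU,hU$ with $g,h\in\Lambda$,
permute them cyclically by $g$, $hg^{-1}$, $h^{-1}$, and fix all other points.

\begin{Cor}\label{cor:full}
If such an alternating full group $G$ is amenable, then it has an action on
$\HH$ which has dense orbits and almost has fixed points.
\end{Cor}

\begin{proof}
Taking $U$ small, we see that $G$ induces all $3$-cycles on every finite
subset of a $\Lambda$-orbit. So it is highly transitive on every
$\Lambda$-orbit. By Baire's theorem there is a point $z$ such that every
element of $G$ fixing $z$ fixes a neighbourhood of $z$ pointwise. Let $Z$ be
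its orbit. Since $G$ is amenable, $\ell^2(Z)$ has almost invariant vectors.

Let $F\subset G$ be finite, and let $Y$ consist of distinct points
$g_1z,\dots,g_kz$. For all $z'\in Z$ close enough to $z$, the map
$j(g_iz)=g_iz'$ is injective and satisfies $j(sy)=sj(y)$ whenever $s\in F$ and
$y,sy\in Y$. There are infinitely many such $z'$, and for all but finitely
many of them $j(Y)$ avoids any given finite set. So the action is repetitive,
and Theorem \ref{thm:minimal} applies.
\end{proof}

Nekrashevych \cite{Ne} constructed minimal actions whose alternating full
group is a finitely generated simple torsion group of intermediate growth. For
an infinite minimal subshift, the alternating full group is the derived
subgroup of the topological full group; it is simple and finitely generated
\cite{Ma}, and amenable \cite{JM}. These are the examples announced in the
introduction.

\begin{quest}
Can a finitely generated group of subexponential growth be dense in
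$\UU(\HH)$?
\end{quest}

\section{Quotients of virtually free groups}\label{Sec:quot}

Let $\Gamma$ be the free group on $a$ and $t$, and set $a_i=t^iat^{-i}$. We
use the same letters for the images of these elements in quotients of
$\Gamma$.

\begin{Def}
A quotient $V$ of $\Gamma$ is {\it admissible of level $n$} if
\begin{itemize}
\item the subgroup $A=\langle a_0,\dots,a_n\rangle$ of $V$ is finite and
non-trivial;
\item $V$ is the HNN extension
$\langle A,t\mid ta_it^{-1}=a_{i+1},\ 0\le i<n\rangle$;
\item $V$ has no non-trivial finite normal subgroup.
\end{itemize}
\end{Def}

For instance $(\Z/2\Z)*\Z$ is admissible of level $0$. An admissible group is
virtually free. Since $A$ is not normal, we have $A\ne tAt^{-1}$. So the
Bass--Serre tree has degree at least $4$, and $V$ is not virtually cyclic.

\begin{Lem}\label{lem:HT}
An admissible group $V$ has Property (HT), and the sets $Z$ in
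Definition~\ref{def:HT} can be chosen finite.
\end{Lem}

\begin{proof}
Let $B\subset V$ be finite and nonempty. Choose a free normal subgroup $K$ of
finite index such that $B$ injects into $V/K$.

We use two standard facts about the action of $V$ on the boundary of its tree.
Pairs of endpoints of hyperbolic elements are dense among pairs of boundary
points. Also, as $V$ has no non-trivial finite normal subgroup, the fixed set
of each non-trivial element has empty interior. So there are hyperbolic
elements $g_1,g_2$ such that the conjugates $hg_ih^{-1}$ ($h\in B^{-1}B$,
$i=1,2$) have pairwise disjoint sets of endpoints. Replacing $g_1,g_2$ by
powers and using ping-pong, we can suppose that these conjugates freely
generate a subgroup $M_0$ of $K$.

Define $\theta:M_0\to\Sym(n)$ by sending $g_1,g_2$ to a generating pair, and
the other basis elements to $1$. By M.~Hall's theorem \cite{HaM}, $M_0$ is a
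free factor of a subgroup $M$ of finite index in $K$. So $\theta$ extends to
$M$. Let $Z=V\times_M\{1,\dots,n\}$ be the induced $V$-set, and $z_i=[1,i]$.
The points $bz_i$ are distinct because the cosets $bM$ are.

Given $(\sigma_b)$, choose $w_b\in\langle g_1,g_2\rangle$ with
$\theta(w_b)=\sigma_b$, and set $g=\prod_{b\in B}bw_bb^{-1}$, in any order.
For $b\in B$, the element $b^{-1}gb$ lies in $M_0$ and its image is
$\sigma_b$. Thus $gbz_i=bz_{\sigma_b(i)}$.
\end{proof}

For conditionally negative definite functions and their relation with cocycles
and with positive definite functions, we refer to \cite[Appendix~C]{BHV}.
Functions on a quotient group are also regarded as functions on the group.

\begin{Def}\label{def:fine}
Let $V$ be generated by a finite set $S$. A sequence $(V_j)$ of quotients of
$V$ is {\it fine} if
\begin{itemize}
\item[(i)] every homomorphism from $V$ to a finite group factors through $V_j$
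for all large $j$;
\item[(ii)] there are conditionally negative definite functions $d_j$ on
$V_j$, bounded on $S$ uniformly in $j$, with the following property: for every
$R$, there is a finite subset of $V$ whose image contains
$\{g\in V_j:d_j(g)\le R\}$ for all large~$j$.
\end{itemize}
\end{Def}

The proof of the next lemma is the construction of walls in homology covers
due to Arzhantseva, Guentner and \v{S}pakula \cite{AGS}.

\begin{Lem}\label{lem:AGS}
Every finitely generated virtually free group $W$ has a fine sequence of
finite quotients $W/N_j$, with $N_j$ torsion-free.
\end{Lem}

\begin{proof}
Let $W$ act properly, cocompactly and without inversions on a locally finite
tree $T$, with base vertex $o$. Choose a decreasing sequence $(K_j)$ of
torsion-free normal subgroups of finite index, cofinal among subgroups of
finite index. The girth of the finite graph $T/K_j$ tends to infinity.

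Let $c_j(g)$ be the image of the path $[o,go]$ in the group of $1$-chains of
$T/K_j$ with coefficients in $\Z/2\Z$. Then $c_j(gh)=c_j(g)+gc_j(h)$, so $c_j$
defines an affine action of $W$ on this finite group. Let $N_j$ be the
intersection of its kernel with $K_j$; thus $N_j=\{k\in K_j:c_j(k)=0\}$.
Condition (i) holds.

Let $d_j(g)$ be the number of edges in $c_j(g)$. Since $d_j(g^{-1}h)$ is the
Hamming distance between $c_j(g)$ and $c_j(h)$, the function $d_j$ is
conditionally negative definite on $W/N_j$. Also $d_j(g)\le d(o,go)$.

Suppose that $d_j(g)\le R$ and that the girth exceeds $R$. The edges of
$c_j(g)$ form a forest, whose boundary modulo $2$ is the sum of the images of
$o$ and $go$. So they form a path, possibly trivial, between these two
vertices. It lifts to a path of length at most $R$ from $o$ to $kgo$, for some
$k\in K_j$. Then $c_j(g)=c_j(kg)=c_j(k)+c_j(g)$, so $k\in N_j$. Hence the
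finite set $\{h\in W:d(o,ho)\le R\}$ is as required in (ii).
\end{proof}

\begin{Lem}\label{lem:next}
An admissible group $V$ of level $n$ has a fine sequence of quotients which
are admissible of level $n+1$, and into which
$A=\langle a_0,\dots,a_n\rangle$ injects.
\end{Lem}

\begin{proof}
Set $A'=tAt^{-1}$ and $W=\langle A,A'\rangle$. Apply Lemma \ref{lem:AGS} to
$W$, obtaining $W_j=W/N_j$ and functions $d_j$. The group $V$ has the
presentation $\langle W,t\mid ta_it^{-1}=a_{i+1},\ 0\le i\le n\rangle$, since
these relations hold in $V$ and imply the defining ones. As $A$ and $A'$
inject into $W_j$, the quotient $V_j$ of $V$ by the normal closure of $N_j$ is
the HNN extension
$$V_j=\langle W_j,t\mid ta_it^{-1}=a_{i+1},\ 0\le i\le n\rangle.$$
Condition (i) for $(V_j)$ follows from the same condition for $(W_j)$.

A finite normal subgroup of $V_j$ acts trivially on the Bass--Serre tree, so
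it lies in $A$. Each non-trivial element of $A$ has a conjugate in $V$ which
is outside $A$. By (i) and the residual finiteness of $V$, this remains true
in $V_j$ for large $j$. So $V_j$ is admissible after finitely many terms are
discarded.

For (ii) we induce cocycles, as is done for the Haagerup property in
\cite[Chapter~6]{CCJJV}. Write $d_j=\|b\|^2$, where $b$ is a cocycle of $W_j$
with values in a Hilbert space $\HH_o$. Let $\pi$ be the induced
representation of $V_j$ on $\bigoplus_v\HH_v$. Here $v$ ranges over the
vertices $V_j/W_j$ of the tree, and $o$ is the base vertex. Let $x$ and $x'$
be the barycentres of $b(A)$ and $b(A')$. Their norms are bounded by a
constant $M$ independent of $j$.

Let $w\in W_j$ act by $\xi\mapsto\pi(w)\xi+b(w)$, and $t$ by
$\xi\mapsto\pi(t)(\xi-x)+x'$. Since $A$ fixes $x$ and $A'$ fixes $x'$, the
relations hold. This extends $b$ to $V_j$, with $b(t)=x'-\pi(t)x$. Set
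$d_j'(g)=\|b(g)\|^2+d(o,go)$. These functions are conditionally negative
definite, and uniformly bounded on the generators.

If $g=w_0t^{e_1}w_1\cdots t^{e_k}w_k$ is a reduced word, with $e_i=\pm1$, then
$k=d(o,go)$ and the vertices $v_i=w_0t^{e_1}\cdots t^{e_i}o$ are distinct. By
the cocycle relation, the component of $b(g)$ in $\HH_{v_i}$ has norm at least
$\|b(w_i)\|-2M$. So $d'_j(g)\le R$ implies that $k\le R$ and
$d_j(w_i)\le(\sqrt R+2M)^2$ for all $i$. Now (ii) for $(d_j')$ follows from
(ii) for $(d_j)$.
\end{proof}

\section{Cohomology of mixing representations}\label{Sec:mixing}

Consider a group with a finite symmetric generating set $S$. For quotients of
$\Gamma$ we take $S=\{a^{\pm1},t^{\pm1}\}$. Let $\alpha$ be an action on a
real Hilbert space, with linear part $\pi$ and cocycle $b(g)=\alpha(g)0$. Set
$$\psi_\alpha(g)=\|b(g)\|^2,\qquad
c_\alpha(g)=\max_{s,s'\in S}|\langle\pi(g)b(s),b(s')\rangle|.$$
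The function $\psi=\psi_\alpha$ determines $c_\alpha$, because
\begin{align}
2\langle b(g),b(h)\rangle&=\psi(g)+\psi(h)-\psi(h^{-1}g),\label{eq:first}\\
2\langle\pi(g)b(s),b(s')\rangle&=
\psi(gs)+\psi(s'^{-1}g)-\psi(s'^{-1}gs)-\psi(g).\label{eq:second}
\end{align}
If the image of $b$ is total, then $\pi$ is mixing exactly when $c_\alpha$
tends to zero at infinity. We call $\alpha$ {\it tame} if
$|\psi(sg)-\psi(g)|$ is bounded, for $s\in S$ and $g$ in the group. Then
$|\psi(gs)-\psi(g)|$ is bounded as well, by symmetry. By (\ref{eq:first}),
tameness means that $\langle b(g),b(s)\rangle$ is bounded.

We use the following theorem of Lubotzky and Shalom \cite[Theorem~2.2]{LS}:
{\it on a finitely generated free group, every normalized positive definite
function is a pointwise limit of normalized positive definite functions which
factor through finite quotients}. It extends to finitely generated virtually
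free groups, since a representation is contained in the one induced from its
restriction to a subgroup of finite index. The next proposition adds a uniform
estimate to this pointwise statement.

\begin{Prop}\label{prop:approx}
Let $V$ be a finitely generated virtually free group, $(V_j)$ a fine sequence
of quotients, and $\alpha$ a tame action of $V$. Let $B\subset V$ be finite
and $\eta>0$. For all large $j$, there is an action $\alpha'$ of $V_j$ with
bounded orbits such that
\begin{itemize}
\item[(a)] $|\psi_{\alpha'}-\psi_\alpha|\le\eta$ on $B$;
\item[(b)] every $g'\in V_j$ has a lift $g\in V$ with
$c_{\alpha'}(g')\le c_\alpha(g)+\eta$.
\end{itemize}
\end{Prop}

\begin{proof}
Write $\psi=\psi_\alpha$ and $S_1=S\cup\{1\}$. Let $0<\eps<1$. The constants
implicit in $O(\eps)$ will depend only on $\alpha$, $S$ and $B$. The function
$\varphi=e^{-\eps\psi}$ is positive definite. By tameness and Taylor's
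formula,
\begin{equation}\label{eq:taylor}
\frac{\varphi(g)-\varphi(h)}{\eps}=\varphi(g)\big(\psi(h)-\psi(g)\big)+O(\eps)
\qquad(g\in V,\ h\in S_1gS_1).
\end{equation}

We make three choices, in this order. First, for $\kappa>0$ the function
$\chi_j=e^{-\kappa d_j}$ is positive definite. So it changes by at most
$(2\kappa d_j(s))^{1/2}$ when its argument is multiplied by $s$, on either
side. Fix $\kappa$ so that this is at most $\eps^2$, for all $j$ and $s\in S$.
Secondly, by (ii), fix a finite set $B'\supset B$ such that $\chi_j\le\eps^2$
outside the image of $B'$, for all large $j$. Thirdly, choose a real
normalized positive definite function $\varphi_1$, factoring through a finite
quotient of $V$, such that $|\varphi_1-\varphi|\le\eps^2$ on $S_1B'S_1$.

For large $j$, the function $\varphi_1$ factors through $V_j$, by (i). Then
$$\psi'=\frac{1-\varphi_1\chi_j}{\eps}$$
is bounded and conditionally negative definite on $V_j$. Let $\alpha'$ be the
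associated action. On $B$ we have $\psi'=\psi+O(\eps)$.

Let $g'\in V_j$. We claim that there are a lift $g$ and $\theta\in[0,1]$ such
that
$$\psi'(h)-\psi'(g)=\theta\big(\psi(h)-\psi(g)\big)+O(\eps)
\qquad(h\in S_1gS_1).$$
If $g'$ has a lift $g\in B'$, this follows from (\ref{eq:taylor}), with
$\theta=\varphi(g)\chi_j(g)$. Otherwise, take any lift $g$. Then
$\chi_j\le3\eps^2$ on $S_1gS_1$, and $\theta=0$ works. By (\ref{eq:second}) we
get $c_{\alpha'}(g')\le c_\alpha(g)+O(\eps)$. So (a) and (b) hold if $\eps$
was chosen small enough.
\end{proof}

Define the {\it energy} of an action $\alpha$ of $\Gamma$ by
$$e(\alpha)=\inf_x\sum_{s\in S}\|\alpha(s)x-x\|^2.$$
It vanishes exactly when $\alpha$ almost has fixed points. The projection onto
the closed affine hull of the orbit of $0$ is equivariant and does not
increase distances. So the infimum can be taken over affine combinations of
points of this orbit. For each such combination, the sum is a fixed linear
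combination of values of $\psi_\alpha$. Thus {\it $e(\alpha)$ is an upper
semicontinuous function of $\psi_\alpha$}, for pointwise convergence.

Let $\mu$ be the probability measure on $\Gamma$ with mass $1/2$ at $1$ and
mass $1/8$ at each element of $S$. For $\lambda<1$, we say that a
representation $\pi$ has {\it gap $\lambda$} if $\|\pi(\mu)\|\le\lambda$. It
has {\it stable gap $\lambda$} if $\pi\otimes\sigma$ has gap $\lambda$ for
every orthogonal representation $\sigma$ of $\Gamma$. We use the same words
for actions with linear part $\pi$.

\begin{Lem}\label{lem:energy}
Let $\lambda<1$ and $M,\eta>0$. There are a finite set $B\subset\Gamma$ and
$\delta>0$ with the following property. If two actions $\alpha,\beta$ have gap
$\lambda$, if $\psi_\alpha,\psi_\beta\le M$ on $S$, and if
$|\psi_\alpha-\psi_\beta|\le\delta$ on $B$, then
$|e(\alpha)-e(\beta)|\le\eta$. Moreover, for an action with a gap, the infimum
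defining the energy is attained.
\end{Lem}

\begin{proof}
The affine map $\alpha(\mu)=\sum_g\mu(g)\alpha(g)$ is a $\lambda$-contraction.
Its fixed point $x_\infty$ minimizes the convex function
$q(x)=\sum_s\|\alpha(s)x-x\|^2$, whose gradient is $-4\sum_s(\alpha(s)x-x)$.
For $x_k=\alpha(\mu)^k0$ we have
$\|x_k-x_\infty\|\le\lambda^k\sqrt M/(1-\lambda)$. Therefore
$$0\le q(x_k)-e(\alpha)\le 16M\lambda^{2k}/(1-\lambda)^2.$$
Fix $k$ such that this is at most $\eta/3$. The lemma follows, since $q(x_k)$
is a linear combination of finitely many values of $\psi_\alpha$, with
coefficients independent of~$\alpha$.
\end{proof}

Let $V'$ be admissible of level $n+1$. Let $T$ be its Bass--Serre tree, and
$o$ the base vertex, with stabilizer $\langle a_0,\dots,a_{n+1}\rangle$. For
$0<r<1$, the kernel $r^{d(v,w)}$ on the vertices is positive definite. So
there is a representation $\rho_r$ of $V'$ on a space spanned by unit vectors
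$\zeta_v$, with
$$\langle\zeta_v,\zeta_w\rangle=r^{d(v,w)},\qquad\rho_r(g)\zeta_v=\zeta_{gv}.$$
It is mixing, because $V'$ acts properly on $T$.

\begin{Lem}\label{lem:gap}
If $1/3<r<1$, then $\rho_r$ has a stable gap $\lambda(r,n)<1$ which depends
only on $r$ and $n$.
\end{Lem}

\begin{proof}
The associated subgroups of the HNN extension $V'$ are
$A=\langle a_0,\dots,a_n\rangle$ and $A'=tAt^{-1}$. They have the same order,
and are distinct since $A$ is not normal. Hence $a_0\notin A'$ and
$a_{n+1}\notin A$, so that $u=a_0a_{n+1}\notin A\cup A'$. By Britton's lemma,
a reduced word of length $k$ in $t$ and $utu^{-1}$ moves $o$ by exactly $k$.

Let $\nu$ be the uniform measure on these two elements of $\Gamma$ and their
inverses, and set $\gamma=(3r+r^{-1})/4<1$. At each step of the corresponding
random walk, the distance to $o$ changes by one, and it increases with
probability at least $3/4$. So $\int r^{d(o,go)}d\nu^{*k}(g)\le\gamma^k$. For
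any representation $\sigma$ and any vector $\xi=\zeta_v\otimes y$, we get
$$|\langle(\rho_r\otimes\sigma)(\nu)^k\xi,\xi\rangle|
\le r^{-2d(o,v)}\|y\|^2\gamma^k.$$
These vectors are total and the operator is self-adjoint, so
$\|(\rho_r\otimes\sigma)(\nu)\|\le\gamma$. The length of $utu^{-1}$ is at most
$4n+9$. Hence every unit vector is moved by some element of $S$ by at least a
positive constant depending only on $r$ and $n$. As
$(\rho_r\otimes\sigma)(\mu)$ is a positive operator, this proves the lemma.
\end{proof}

Here is the inductive step.

\begin{Prop}\label{prop:step}
Let $V$ be admissible of level $n$, and let $\alpha$ be a tame action of $V$
with a stable gap. Let $Q$ be a finite quotient of $V$, let $B\subset\Gamma$
be finite, and $\eta>0$. There are an admissible quotient $V'$ of $V$ of level
$n+1$, through which $V\to Q$ factors, and a tame action $\beta$ of $V'$, with
a stable gap and mixing linear part, such that
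\begin{itemize}
\item[(a)] $|\psi_\beta-\psi_\alpha|\le\eta$ on $B$;
\item[(b)] every $g'\in V'$ has a lift $g\in V$ with
$c_\beta(g')\le c_\alpha(g)+\eta$;
\item[(c)] $e(\beta)\ge e(\alpha)-\eta$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $\pi$ and $b$ be the linear part and the cocycle of $\alpha$, and set
$A=\langle a_0,\dots,a_n\rangle$. For the moment, let $V'$ be any term of the
sequence of Lemma~\ref{lem:next}, and let $1/3<r<1$. Let $\alpha'$ be any
action of $V'$ with bounded orbits such that $\psi_{\alpha'}\le\psi_\alpha+1$
on $S$. Denote its linear part by $\pi'$ and its cocycle by~$b'$.

\medskip

\noindent {\bf Step 1: twisting along the tree.} The barycentre of $b'(tA)$ is
fixed by $tAt^{-1}$, which is the stabilizer of the edge $[o,to]$. So there is
an equivariant map $p$, from the edges of $T$ to the affine space of
$\alpha'$, which sends $[o,to]$ to this barycentre. For a geodesic
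$v=v_0,\dots,v_k=w$, set
$$I(v,w)=\sum_{i=1}^kp([v_{i-1},v_i])\otimes(\zeta_{v_i}-\zeta_{v_{i-1}}).$$
As $T$ is a tree, $I(u,v)+I(v,w)=I(u,w)$. By equivariance,
$$(\pi'\otimes\rho_r)(g)\,I(v,w)=I(gv,gw)-b'(g)\otimes(\zeta_{gw}-\zeta_{gv}).$$
These two identities show that
$$b'_r(g)=b'(g)\otimes\zeta_{go}-I(o,go)$$
is a cocycle for $\pi'\otimes\rho_r$. Let $\alpha'_r$ be the corresponding
action of $V'$. Its linear part is mixing, and has a stable gap by
Lemma~\ref{lem:gap}.

Since $b'$ and $p$ are bounded, $b'_r(g)=\sum_iy_i\otimes\zeta_{v_i}$, where
$(v_i)$ is the geodesic from $o$ to $go$ and the $y_i$ are bounded
independently of $g$. For every vertex $v$ we have
$\sum_ir^{d(v_i,v)}\le2/(1-r)$. So $\langle b'_r(g),b'_r(s)\rangle$ is
bounded, and $\alpha'_r$ is tame.

\medskip

\noindent {\bf Step 2: a comparison action.} On the generators we have
\begin{equation}\label{eq:gen}
\begin{aligned}
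b'_r(a)&=b'(a)\otimes\zeta_o,\\
b'_r(t)&=b'(t)\otimes\zeta_{to}
-\frac1{|A|}\sum_{h\in A}b'(th)\otimes(\zeta_{to}-\zeta_o).
\end{aligned}
\end{equation}
As $\Gamma$ is free, the same formulas with $b$ instead of $b'$ define a
cocycle $b_r$ of $\Gamma$ for $\pi\otimes\rho_r$. Let $\alpha_r$ be the
corresponding action of $\Gamma$.

We have $\|\zeta_{so}-\zeta_o\|^2\le2(1-r)$ for $s\in S$. By induction on the
length of $g\in\Gamma$, we deduce from (\ref{eq:gen}) that
\begin{equation}\label{eq:near}
\|b_r(g)-b(g)\otimes\zeta_o\|+\|b'_r(g)-b'(g)\otimes\zeta_o\|
\le C_g\sqrt{1-r}.
\end{equation}
Next, expand $\|b_r(g)\|^2$ using the cocycle relation, (\ref{eq:gen}) and
(\ref{eq:first}). The result is a linear combination of values of
$\psi_\alpha$ on a finite set $B_g\subset\Gamma$, with bounded coefficients.
The same combination of values of $\psi_{\alpha'}$ gives $\|b'_r(g)\|^2$.
Hence
\begin{equation}\label{eq:compare}
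|\psi_{\alpha'_r}(g)-\psi_{\alpha_r}(g)|
\le C_g\max_{B_g}|\psi_{\alpha'}-\psi_\alpha|.
\end{equation}
In both estimates, $C_g$ and $B_g$ depend only on $g$, $V$ and $\alpha$. They
do not depend on $r$, $V'$ or $\alpha'$.

\medskip

\noindent {\bf Step 3: choice of the parameters.} We choose $r$ first. Let
$\lambda$ be a stable gap for $\alpha$. Then both $\alpha$ and $\alpha_r$ have
gap $\lambda$. By (\ref{eq:near}) and Lemma \ref{lem:energy}, we can fix $r$
so close to $1$ that, for all $V'$ and $\alpha'$ as above,
$$e(\alpha_r)\ge e(\alpha)-\eta/2,\qquad
|\psi_{\alpha'_r}-\psi_{\alpha'}|\le\eta/2\ \text{ on }B,\qquad
c_{\alpha'_r}\le c_{\alpha'}+\eta/2\ \text{ on }V'.$$
The last inequality uses (\ref{eq:near}) only for elements of $S$, together
with $|\langle\zeta_{go},\zeta_o\rangle|\le1$.

Now both $\alpha_r$ and $\alpha'_r$ have gap $\lambda(r,n)$, and this number
does not depend on $V'$. By (\ref{eq:compare}) and Lemma \ref{lem:energy},
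there are a finite set $B'\supset B\cup S$ and
$0<\delta\le\min(1,\eta/2)$, independent of $V'$, such that
$$|\psi_{\alpha'}-\psi_\alpha|\le\delta\ \text{ on }B'
\quad\Longrightarrow\quad e(\alpha'_r)\ge e(\alpha_r)-\eta/2.$$
Apply Proposition \ref{prop:approx} with $B'$ and $\delta$. This gives $V'$
and $\alpha'$, and we take $V'$ far enough in the sequence for $V\to Q$ to
factor through it. Then $\beta=\alpha'_r$ satisfies (a), (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with $V_0=(\Z/2\Z)*\Z$. Let $\alpha_0$ be the action on $\ell^2(V_0)$
whose linear part is the regular representation, with $b(a)=0$ and
$b(t)=\delta_1$. The vector $b(g)$ records, with signs, the $t$-edges of the
geodesic from $1$ to $g$ in the Cayley graph. So $\alpha_0$ is tame and has
unbounded orbits. Its linear part is mixing. It has a stable gap by Kesten's
theorem, since tensoring the regular representation with $\sigma$ does not
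increase the norm of the operator defined by a positive measure. The infimum
defining $e(\alpha_0)$ is attained and there is no fixed point, so
$e(\alpha_0)>0$. Choose positive numbers $\eta_n$ with
$\sum_n\eta_n<e(\alpha_0)$.

We construct inductively admissible groups $V_n$ of level $n$, actions
$\alpha_n$ of $V_n$, and finite quotients $Q_n$ of $V_n$. Suppose that $V_n$
and $\alpha_n$ are given, and that $Q_{n-1}$ is a quotient of $V_n$ (take
$Q_{-1}$ trivial). Apply Lemma \ref{lem:HT} to the ball of radius $n$ in $V_n$
and the integer $n+1$, obtaining a finite $V_n$-set $Z_n$. Let $Q_n$ be the
image of $V_n$ in $Q_{n-1}\times\Sym(Z_n)$. Then apply
Proposition~\ref{prop:step} with $Q_n$, the ball of radius $n$ in $\Gamma$,
and $\eta_n$. This gives $V_{n+1}$ and $\alpha_{n+1}$.

Let $G$ be the direct limit of the surjections $V_0\to V_1\to\cdots$. Any
finitely many $a_i$ generate a finite subgroup of $G$. So the normal closure
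of $a$ is locally finite, and the quotient is $\Z$.

\medskip

(1) Each map $V_n\to Q_n$ factors through all the $V_k$ with $k\ge n$, hence
through $G$. So $Z_n$ is a $G$-set. It satisfies Definition \ref{def:HT} for
the ball of radius $n$ in $G$ and the integer $n+1$, and therefore for all
smaller sets and integers. Thus $G$ has Property (HT), and
Theorem~\ref{thm:dense} applies.

\medskip

(2) By (a), the functions $\psi_{\alpha_n}$ converge pointwise on $\Gamma$.
Their limit is conditionally negative definite and factors through $G$. So it
equals $\psi_\alpha$ for an action $\alpha$ of $G$ whose cocycle has total
image. Let $\pi$ be its linear part. By upper semicontinuity and (c),
$$e(\alpha)\ge\limsup_ne(\alpha_n)\ge e(\alpha_0)-\sum_n\eta_n>0.$$
Hence $\overline{H^1}(G,\pi)\ne0$.

It remains to see that $\pi$ is mixing. Given $\eta>0$, choose $n$ with
$\sum_{k\ge n}\eta_k\le\eta$. The set
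$F=\{h\in V_n:c_{\alpha_n}(h)>\eta\}$ is finite. Let $g\in\Gamma$ be an
element whose image in $G$ is outside the image of $F$. For $k\ge n$, repeated
use of (b) gives $h\in V_n$, with the same image as $g$ in $V_k$, such that
$c_{\alpha_k}(g)\le c_{\alpha_n}(h)+\eta$. Necessarily $h\notin F$, so
$c_{\alpha_k}(g)\le2\eta$. Letting $k\to\infty$ and using (\ref{eq:second}),
we find that $c_\alpha\le2\eta$ outside a finite subset of~$G$.
\end{proof}

Proposition \ref{prop:approx} also gives the last result of the introduction.

\begin{Prop}\label{prop:BP}
There is a countable locally finite group with an action which has mixing
linear part and unbounded orbits, and in which an infinite subgroup fixes a
point.
\end{Prop}

\begin{proof}
We construct increasing sequences of finite groups $D_n\le G_n$, with
$|D_n|=2^n$, and nonzero cocycles $b_n$ of $G_n$ which vanish on $D_n$. Let
$\pi_n$ be the representation underlying $b_n$, and $\psi_n=\|b_n\|^2$. We
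require that
\begin{itemize}
\item $|\psi_{n+1}-\psi_n|\le2^{-n}$ on $G_n$, and $\max\psi_{n+1}\ge n+1$;
\item $|\langle\pi_{n+1}(g)b_{n+1}(s),b_{n+1}(s')\rangle|\le2^{-n}$ for
$s,s'\in G_n$ and $g\in G_{n+1}\smallsetminus G_n$.
\end{itemize}
Start with $G_0=\Z/2\Z$, acting on $\R$ by $x\mapsto1-x$.

Given the $n$-th stage, set $D_{n+1}=D_n\times\langle z\rangle$, with $z$ of
order two. Let $V=G_n*_{D_n}D_{n+1}$ and $S=G_n\cup D_{n+1}$. Induce $\pi_n$
to $V$, and extend $b_n$ to a cocycle $b$ of $V$ which vanishes on $D_{n+1}$.
Let $\alpha$ be the corresponding action. Then $c_\alpha$ vanishes outside
$G_n$. If $g=h_0zh_1\cdots zh_k$ is a reduced word, with $h_i\in G_n$, then
$b(g)$ is a sum of translates of the vectors $b_n(h_i)$, which lie in distinct
summands of the induced representation. So $\alpha$ is tame. Also
$\psi_\alpha((hz)^k)=k\psi_n(h)$ for $h\in G_n\smallsetminus D_n$, so
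$\psi_\alpha$ is unbounded.

Apply Lemma \ref{lem:AGS} and Proposition \ref{prop:approx}, with a set $B$
containing $S$ and an element at which $\psi_\alpha\ge n+2$. We get an action
of a finite quotient $G_{n+1}$ of $V$, into which $S$ injects. Move the origin
to the barycentre of the $D_{n+1}$-orbit of $0$. The new cocycle $b_{n+1}$
vanishes on $D_{n+1}$, and differs everywhere from the old one by at most
$2\sqrt\eta$. For small $\eta$, the requirements follow from (a) and (b).

The functions $\psi_n$ converge on $G=\bigcup G_n$ to a conditionally negative
definite function $\psi$, and $|\psi-\psi_{n+1}|\le2^{-n}$ on $G_{n+1}$. So
$\psi$ is unbounded, and it vanishes on the infinite group $\bigcup D_n$. Let
$(\pi,b)$ be associated with $\psi$, the image of $b$ being total. By
(\ref{eq:second}), $|\langle\pi(g)b(s),b(s')\rangle|\le3\cdot2^{-n}$ for
$s,s'\in G_n$ and $g\in G_{n+1}\smallsetminus G_n$. Hence $\pi$ is mixing.
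\end{proof}

Our construction gives no upper bound on the growth of the group in
Theorem~\ref{main}. Being dense in $\Isom(\HH)$, this group also satisfies no
law. This leaves two natural cases undecided.

\begin{quest}
Can a finitely generated group which is solvable, or of subexponential growth,
have a mixing representation with nonzero reduced first cohomology?
\end{quest}

\begin{thebibliography}{CCJJV}

\bibitem[AGS]{AGS} Goulnara {\sc Arzhantseva}, Erik {\sc Guentner}, J\'an
{\sc \v{S}pakula}. {\em Coarse non-amenability and coarse embeddings}. Geom.
Funct. Anal. {\bf 22}, 22--36, 2012.

\bibitem[BHV]{BHV} Bachir {\sc Bekka}, Pierre {\sc de la Harpe}, Alain
{\sc Valette}. {\em Kazhdan's Property (T)}. Cambridge University Press, 2008.

\bibitem[CCJJV]{CCJJV} Pierre-Alain {\sc Cherix}, Michael {\sc Cowling}, Paul
{\sc Jolissaint}, Pierre {\sc Julg}, Alain {\sc Valette}. {\em Groups with the
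Haagerup property}. Progress in Mathematics {\bf 197}, Birkh\"auser, 2001.

\bibitem[CTV1]{CTV1} Yves {\sc de Cornulier}, Romain {\sc Tessera}, Alain
{\sc Valette}. {\em Isometric group actions on Hilbert spaces: structure of
orbits}. Canad. J. Math. {\bf 60}, 1001--1009, 2008; arXiv:math/0604051.

\bibitem[CTV2]{CTV2} Yves {\sc de Cornulier}, Romain {\sc Tessera}, Alain
{\sc Valette}. {\em Isometric group actions on Hilbert spaces: growth of
cocycles}. Geom. Funct. Anal. {\bf 17}, 770--792, 2007.

\bibitem[CTV3]{CTV3} Yves {\sc de Cornulier}, Romain {\sc Tessera}, Alain
{\sc Valette}. {\em Isometric group actions on Banach spaces and
representations vanishing at infinity}. Transform. Groups {\bf 13}, 125--147,
2008.

\bibitem[DH]{DH} Wim {\sc van Dam}, Patrick {\sc Hayden}. {\em Universal
entanglement transformations without communication}. Phys. Rev. A {\bf 67},
060302, 2003.

\bibitem[EGLM]{EGLM} Mahmood {\sc Etedadialiabadi}, Su {\sc Gao},
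Fran\c{c}ois {\sc Le Ma\^itre}, Julien {\sc Melleray}. {\em Dense locally
finite subgroups of automorphism groups of ultraextensive spaces}. Adv. Math.
{\bf 391}, 2021; arXiv:2004.14138.

\bibitem[Go]{Go} Antoine {\sc Gournay}. {\em Vanishing of $\ell^p$-cohomology
and transportation cost}. arXiv:1207.0451, revised version, 2026.

\bibitem[Gu]{Gu} Alain {\sc Guichardet}. {\em Sur la cohomologie des groupes
topologiques II}. Bull. Sci. Math. {\bf 96}, 305--332, 1972.

\bibitem[HaM]{HaM} Marshall {\sc Hall}, Jr. {\em Coset representations in free
groups}. Trans. Amer. Math. Soc. {\bf 67}, 421--432, 1949.

\bibitem[HaP]{HaP} Philip {\sc Hall}. {\em Some constructions for locally
finite groups}. J. London Math. Soc. {\bf 34}, 305--319, 1959.

\bibitem[JM]{JM} Kate {\sc Juschenko}, Nicolas {\sc Monod}. {\em Cantor
systems, piecewise translations and simple amenable groups}. Ann. of Math. (2)
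{\bf 178}, 775--787, 2013.

\bibitem[LS]{LS} Alexander {\sc Lubotzky}, Yehuda {\sc Shalom}. {\em Finite
representations in the unitary dual and Ramanujan groups}. Contemp. Math.
{\bf 347}, 173--189, 2004.

\bibitem[Ma]{Ma} Hiroki {\sc Matui}. {\em Some remarks on topological full
groups of Cantor minimal systems}. Internat. J. Math. {\bf 17}, 231--251,
2006.

\bibitem[Ne]{Ne} Volodymyr {\sc Nekrashevych}. {\em Palindromic subshifts and
simple periodic groups of intermediate growth}. Ann. of Math. (2) {\bf 187},
667--719, 2018.

\bibitem[OOS]{OOS} Alexander {\sc Olshanskii}, Denis {\sc Osin}, Mark
{\sc Sapir}. {\em Lacunary hyperbolic groups}. Geom. Topol. {\bf 13},
2051--2140, 2009.

\bibitem[Sh]{Sh} Yehuda {\sc Shalom}. {\em Harmonic analysis, cohomology, and
the large-scale geometry of amenable groups}. Acta Math. {\bf 192}, 119--185,
2004.

\bibitem[Te]{Te} Romain {\sc Tessera}. {\em Vanishing of the first reduced
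cohomology with values in an $L^p$-representation}. Ann. Inst. Fourier
{\bf 59}, 851--876, 2009.

\bibitem[Th]{Th} Andreas {\sc Thom}. {\em Sublinear growth of 1-cocycles and
uniform convexity}. Preprint, arXiv:2603.22049, 2026.

\end{thebibliography}
\end{document}
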